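\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem*{thma}{Theorem~A}
\newtheorem*{cora}{Corollary~A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{convention}{Convention}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\h}{ht}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Uu}{\mathcal{U}}

\title{Tall Cardinals in Extender Models without the Core Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fernandes and Schindler determined which cardinals are $\mu$-tall in an
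iterable extender model when no inner model has a Woodin cardinal. We give a
short proof of their theorem from comparison and condensation. It uses no core
model theory.
\end{abstract}

\maketitle

\section{Introduction}

Hamkins \cite{Ha} gave the name \emph{tallness} to a hypothesis that Woodin
and Gitik had used earlier.

\begin{definition}
Consider elementary embeddings $j:V\to M$ with $\crit(j)=\kappa$ and
$j(\kappa)>\alpha$. The cardinal $\kappa$ is \emph{$\alpha$-tall} if one of
them satisfies ${}^{\kappa}M\subseteq M$, and \emph{$\alpha$-strong} if one of
them satisfies $V_\alpha\subseteq M$. It is \emph{tall}, or \emph{strong}, if
the respective property holds for all $\alpha$.
\end{definition}

Strong cardinals and their measurable limits are tall, but consistently so is
the least measurable cardinal \cite{Ha}. Fernandes and Schindler \cite{FS}
showed that extender models have only the first two kinds of tall cardinal.
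Following them, we write $(\Delta)$ for the assumption that no inner model has
a Woodin cardinal and that $V=L[E]$ is an iterable proper class premouse with
Jensen's $\lambda$-indexing.

\begin{cora}[\cite{FS}]
Under $(\Delta)$, the tall cardinals are exactly the strong cardinals and the
measurable limits of strong cardinals.
\end{cora}

Their main theorem is a local form of this. To state it we need two notions.

\begin{definition}
Let $o(\kappa)$ be the order type, and $O(\kappa)$ the supremum, of
$\{\alpha\mid\crit(E_\alpha)=\kappa\}$. Partial extenders are counted.

For regular $\mu>\kappa$, the premouse $L[E]|\mu$ is \emph{$\mu$-stable above
$\kappa$} unless it has a largest cardinal $\gamma$ such that
$\cf(\gamma)\geq\kappa$ and $\cf(\gamma)$ is the critical point of a total
measure on its sequence.
\end{definition}

\begin{thma}[\cite{FS}]
Under $(\Delta)$, let $\kappa<\mu$ be regular, with $L[E]|\mu$ being
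$\mu$-stable above $\kappa$. Then $\kappa$ is $\mu$-tall exactly when one of
the following holds:
\begin{enumerate}
\item[(i)] $o(\kappa)>\mu$;
\item[(ii)] $o(\kappa)>\kappa^+$, and $o(\nu)>\mu$ for unboundedly many
$\nu<\kappa$.
\end{enumerate}
\end{thma}

The only earlier proof that we know is the one in \cite{FS}. It takes the core
model $K$ of Jensen and Steel \cite{JS} and shows that $V=K$, using a result
from \cite{GSS} that rests on the proof of the covering lemma. By Schindler's
theorem \cite{Sch06}, a tallness embedding $j:V\to M$ is then an iteration
map. The iteration tree is shown to be finite and is analyzed by a nested
induction.

We need neither $K$ nor the fact that $j$ is an iteration map. We compare $V$
with $M$ and allow both sides to move. The main tool is an elementary
computation of cofinalities, Lemma~\ref{cof}. It shows that the iteration maps
on the $V$-side fix every ordinal below $\kappa$ and eventually send $\kappa$
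to an ordinal $\geq j(\kappa)$. Extenders indexed below a regular cardinal
$\theta\in(\kappa,\mu]$ do not move $\kappa$ that far. So some extender
overlaps $\theta$, and we pull it back to $E$. The comparison is carried out
in Section~\ref{bounds}, and Theorem~A is proved in Section~\ref{equiv}.

Several ingredients are borrowed. The sufficiency of (i) and (ii) and the hull
in Lemma~\ref{hull} go back to Hamkins \cite{Ha}. Lemma~\ref{IS} follows
Schindler \cite[Lemma~1.1]{Sch02}. Lemma~\ref{count} is the counting argument
behind stability in \cite{JS,FS}. The idea of passing to an ordinal that is
not overlapped is from \cite{FS}, although we choose that ordinal differently.
Lemma~\ref{bounded} is a universality argument of a familiar kind; compare
\cite{CZ}. Making two embeddings agree by means of an $\omega$-closed set of
ordinals, as in Lemma~\ref{fix}, is in the spirit of Woodin's proof of Kunen's
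theorem and of Goldberg \cite{Go}. Lemma~\ref{move} is a local relative of
\cite[Theorem~3.5]{Go}.

\section{Preliminaries}

\begin{convention}
We assume $(\Delta)$ from now on. Our reference for premice is \cite{Ze}. The
level of $P$ of height $\alpha$ is $P||\alpha$ with its top extender, and
$P|\alpha$ without it. The sequence of $P$ includes the top extender. For an
extender $F$, $\lambda(F)$ is the image of $\crit(F)$.
\end{convention}

By acceptability, GCH holds and $L[E]|\theta=H_\theta$ for uncountable
cardinals $\theta$. If $F$ has index $\alpha$ in a premouse $P$, then $\alpha$
is not a regular cardinal, $\crit(F)$ is inaccessible in $P|\alpha$,
$\lambda(F)$ is the largest cardinal of $P|\alpha$, and
$P|\crit(F)\prec P|\lambda(F)$. Moreover,
\begin{equation}\label{small}
\text{if $\theta$ is a cardinal, $\alpha>\theta$ and $E_\alpha\neq\emptyset$,
then }\lambda(E_\alpha)>\theta,
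\end{equation}
since $\lambda(E_\alpha)=\theta$ would make $\crit(E_\alpha)$ superstrong.

We use the following case of Jensen's condensation lemma
\cite[Theorem~9.3.2]{Ze}. The general statement has two more alternatives. One
is excluded because $P$ is sound, and the other requires a superstrong
cardinal in $P$.

\begin{fact}\label{cond}
Let $P$ be an active level of $L[E]$. Let $\sigma:H\to P$ be
$\Sigma_1$-elementary with critical point $\nu$, where $H$ is transitive and
is $\Sigma_1$-generated by the ordinals below $\nu$. Then there is
$\eta\in[\nu,\h(P))$ such that $H$ is either $P||\eta$ or the fine ultrapower
of $P||\eta$ by an extender $G$ on its sequence with
$\nu=\crit(G)^{+P||\eta}$.
\end{fact}

The next lemma is essentially \cite[Lemma~1.1]{Sch02}. We include the proof
because it is stated there under a stronger smallness assumption.

\begin{lemma}\label{IS}
Let $\varepsilon\leq\xi<O(\varepsilon)$, and let $\alpha>\xi$ be least with
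$\crit(E_\alpha)=\varepsilon$. Then $P=L[E]||\alpha$ is the $\Sigma_1$-hull of
$\xi+1$ in $P$. In particular, $\alpha<\xi^+$.
\end{lemma}

\begin{proof}
The hull contains $\lambda(E_\alpha)$. If it is transitive, then it includes
$\dom(E_\alpha)$ and hence the cofinal set $\ran(E_\alpha)$, so it is $P$.
Otherwise its uncollapse $\sigma:H\to P$ has a critical point $\nu>\xi$, and
the top extender of $H$ has critical point $\varepsilon$. Take $\eta$ from
Fact~\ref{cond}. Then $\crit(E_\eta)=\varepsilon$. In the ultrapower case this
is because $\varepsilon<\lambda(G)$, and an ordinal below $\lambda(G)$ in the
range of the ultrapower map is fixed by it. As $\xi<\eta<\alpha$, this
contradicts the choice of $\alpha$.
\end{proof}

\begin{remark}\label{oO}
(a) For regular $\mu>\varepsilon$, the conditions $o(\varepsilon)>\mu$ and
$O(\varepsilon)>\mu$ are equivalent. The first clearly implies the second. If
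the second holds, then by Lemma~\ref{IS} the indices of extenders with
critical point $\varepsilon$ are cofinal in $\mu$, and there is one more above
$\mu$.

(b) For $\xi=\varepsilon^+$, the extender $E_\alpha$ of Lemma~\ref{IS} is a
total measure. Indeed, the elements of $P$ represented with the single
generator $\varepsilon$ form a $\Sigma_1$-elementary substructure that
includes $\varepsilon^++1$.
\end{remark}

The following lemma serves both directions of Theorem~A.

\begin{lemma}\label{hull}
Let $i:V\to N$ be elementary with $\crit(i)=\kappa<\theta<i(\kappa)$, and
suppose that $S={}^{\kappa}(\theta+1)$ is a subset of $N$. Then $\kappa$ is
$\theta$-tall, with a witness $j:V\to M$ such that
$M=\{j(f)(s)\mid f:V_\kappa\to V,\ s\in S\}$.
\end{lemma}

\begin{proof}
Let $X=\{i(f)(s)\mid f:V_\kappa\to V,\ s\in S\}$. Any $\kappa$ elements of $S$
are coded by a single one. So $X\prec N$ by the Tarski--Vaught test, and $X$
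includes $\ran(i)$, $\theta+1$ and $S$. A sequence
$\langle i(f_\xi)(s_\xi)\mid\xi<\kappa\rangle$ is definable in $N$ from
$i(\langle f_\xi\mid\xi<\kappa\rangle)$ and a code for the $s_\xi$, so it
belongs to $X$. Let $M$ be the transitive collapse of $X$, and let $j$ be $i$
followed by the collapse.
\end{proof}

Such a $j$ is an extender ultrapower map, so $M$ is an extender model that
believes itself iterable. It is then normally iterable in $V$, by the
following standard fact.\footnote{See \cite[\S2]{CZ}. The proof there, by
$Q$-structures and Shoenfield absoluteness, does not depend on the indexing.}

\begin{fact}
Suppose that no inner model has a Woodin cardinal. If a proper class premouse
is normally iterable in an inner model, for trees of set length, then it is so
in $V$.
\end{fact}

We can therefore coiterate $L[E]$ and $M$, obtaining padded normal trees $\Tt$
on $L[E]$ and $\Uu$ on $M$. At stage $\xi$, let $\nu_\xi$ be the least index
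at which $\cM^\Tt_\xi$ and $\cM^\Uu_\xi$ disagree. Each side uses its extender
$F_\xi$ with that index, or stays put if it has none. Notation without a
superscript refers to either tree, and $[0,\xi]$ is the branch to $\xi$ in that
tree. Since $M|\kappa=L[E]|\kappa$, every $\nu_\xi$ is above $\kappa$. We
recall the basic properties of a coiteration; see \cite[Chapter~9]{Ze} or
\cite[\S3]{St}.

\begin{fact}\label{coit}\
\begin{enumerate}
\item[(a)] The $\nu_\xi$ increase, and all models from stage $\xi$ on agree
below $\nu_\xi$. An extender $F_\xi$ is applied to the longest possible
initial segment of $\cM_\zeta$, for the least $\zeta$ with
$\crit(F_\xi)<\lambda(F_\zeta)$, and $\nu_\xi$ is a cardinal of the
ultrapower. Branches are closed sets of ordinals and drop finitely often.
Iteration maps are $\Sigma_1$-elementary on their domains.
\item[(b)] Suppose that $[0,\xi]$ does not drop. Then $\pi_{0,\xi}$ is
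elementary, and every element of $\cM_\xi$ is $\pi_{0,\xi}(f)(s)$ for some
$f\in\cM_0$ and some finite $s\subseteq\sup_{\zeta<\xi}\nu_\zeta$. Each
extender on the branch is close to the model to which it is applied, so its
critical point is measurable there.
\item[(c)] If $F$ is the first extender on a nondropping interval
$(\alpha,\xi]$ of a branch, then $\crit(\pi_{\alpha,\xi})=\crit(F)$. The models
$\cM_\alpha$ and $\cM_\xi$ have the same sets $X\subseteq\crit(F)$, and
$F(X)=\pi_{\alpha,\xi}(X)\cap\lambda(F)$ for each of them.
\item[(d)] No $F$ used in $\Tt$ is compatible with a $G$ used in $\Uu$. Here
\emph{compatible} means that the domains are equal and that $F(X)$ and $G(X)$
always agree below $\min(\lambda(F),\lambda(G))$.
\item[(e)] If the coiteration terminates, then on one side the main branch does
not drop and the last model is an initial segment of the other last model. As
we start from proper classes, the last models are then equal and neither main
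branch drops.
\end{enumerate}
\end{fact}

An ultrapower map is continuous at every ordinal whose cofinality in its domain
differs from its critical point. Hence the map $\pi_{0,\xi}$ in (b) is
continuous at every ordinal whose $\cM_0$-cofinality is not measurable in
$\cM_0$, or exceeds all critical points on the branch.

\section{Bounds and cofinalities under iteration maps}\label{bounds}

We begin with the main lemma, which involves no fine structure.

\begin{definition}
Let $\pi:N\to Q$ be an elementary embedding between inner models of ZFC, and
let $\theta$ be regular. A \emph{seed for $\pi$ at $\theta$} is an $s\in Q$
such that unboundedly many ordinals below $\theta$ have the form $\pi(f)(s)$
with $f\in N$.
\end{definition}

By regularity, $\pi$ has a seed at $\theta$ as soon as fewer than $\theta$
elements $s$ together yield unboundedly many ordinals below $\theta$.

\begin{lemma}\label{cof}
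Let $\lambda<\theta$ be infinite regular cardinals, and let $C\subseteq\theta$
be club. For $i=0,1$, suppose that $\pi_i:N_i\to Q_i$ has a seed at $\theta$,
that ${}^{\lambda}N_i\subseteq N_i$, and that
$\pi_i(\lambda)=\sup\pi_i[\lambda]<\theta$. Then there is $\alpha\in C$ with
\[
\cf^{Q_0}(\alpha)=\pi_0(\lambda)\quad\text{and}\quad
\cf^{Q_1}(\alpha)=\pi_1(\lambda).
\]
In particular, if $Q_0$ and $Q_1$ have the same bounded subsets of $\theta$,
then $\pi_0(\lambda)=\pi_1(\lambda)$.
\end{lemma}

\begin{proof}
Let $s_i$ be a seed for $\pi_i$. For a sequence $g$ of functions, let $h_i(g)$
be the strict supremum of those values $g_\zeta(s_i)$ that are ordinals below
$\theta$. If $g$ has length less than $\theta$, then $h_i(g)<\theta$. So by
recursion on $\xi<\lambda$ we can choose $\alpha_\xi\in C$, and then
$f^i_\xi\in N_i$, such that
\[
h_i\bigl(\pi_i(\langle f^i_\zeta\mid\zeta<\xi\rangle)\bigr)
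<\alpha_\xi<\pi_i(f^i_\xi)(s_i)<\theta\qquad(i=0,1).
\]
Let $\alpha=\sup_{\xi<\lambda}\alpha_\xi\in C$. Fix $i$, put
$g=\pi_i(\langle f^i_\xi\mid\xi<\lambda\rangle)$, and define
$H(\zeta)=h_i(g\restriction\zeta)$ for $\zeta<\pi_i(\lambda)$. Then $H$ is a
nondecreasing function in $Q_i$, and
\[
H(\pi_i(\xi))<\alpha_\xi<H(\pi_i(\xi+1))\qquad(\xi<\lambda).
\]
As $\pi_i[\lambda]$ is cofinal in $\pi_i(\lambda)$, the function $H$ maps the
$Q_i$-regular cardinal $\pi_i(\lambda)$ cofinally into $\alpha$.
\end{proof}

For the rest of the section, fix $\kappa$, $S$ and $j:V\to M$ as in
Lemma~\ref{hull}, and let $(\Tt,\Uu)$ be the coiteration of $L[E]$ and $M$.
The letter $\theta$ now stands for any regular cardinal above $\kappa$. Let
$a(\theta)$ be the first stage $a$ at which either $\nu_a>\theta$ or the
coiteration terminates. Then $a(\theta)\leq\theta$, and all earlier indices are
below $\theta$. The two models at stage $a(\theta)$ have height above $\theta$
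and agree below $\theta$. By acceptability they have the same bounded subsets
of $\theta$.

\begin{lemma}\label{count}
Let $\xi\leq a(\theta)$ and $\xi<\theta$. The following hold in each tree.
\begin{enumerate}
\item[(a)] If $[0,\xi]$ drops, then $|\cM_\xi|<\theta$.
\item[(b)] Suppose that $[0,\xi]$ does not drop, and let $\rho<\theta$ be a
cardinal of $\cM_0$. Then $\pi_{0,\xi}(\rho)<\theta$, provided that in $\cM_0$
either $\rho$ is regular, or $\cf(\rho)$ is not measurable, or $\cf(\rho)$ is
below all critical points on the branch.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By acceptability, the first drop is to a level of height less than
$\theta$. After it come fewer than $\theta$ ultrapowers, by extenders of size
less than $\theta$.

(b) We use induction along the branch. Limit steps follow from the regularity
of $\theta$. Suppose that $F$ is applied to $N$, and that $\rho'<\theta$ is the
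image of $\rho$ in $N$. If $\rho'\leq\crit(F)$, the next image is at most
$\lambda(F)<\theta$. Otherwise $\cf^N(\rho')\neq\crit(F)$, by the hypothesis
and Fact~\ref{coit}(b). So every ordinal below the next image is represented by
a function bounded in $\rho'$. By GCH, $N$ has only $\rho'$ such functions.
Hence the next image has size at most $|\rho'|\cdot|\lambda(F)|<\theta$.
\end{proof}

\begin{lemma}\label{bounded}
Let $a=a(\theta)$. In each tree, $[0,a]$ does not drop, $\pi_{0,a}$ has a seed
at $\theta$, and Lemma~\ref{count}(b) holds for $\pi_{0,a}$.
\end{lemma}

\begin{proof}
Call a side \emph{bounded} if $[0,a]$ does not drop and contains some
$\xi<\theta$ with $\pi_{\xi,a}[\theta]\subseteq\theta$. A bounded side has the
stated properties. Indeed, $\pi_{0,\xi}$ has them by Fact~\ref{coit}(b) and
Lemma~\ref{count}, and composing with $\pi_{\xi,a}$ preserves them. If
$a<\theta$, then both sides are bounded, by Lemma~\ref{count}(a) and with
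$\xi=a$. So assume that $a=\theta$.

Consider a side that is not bounded. For $\xi<\theta$ on its branch and past
all drops, the sets $\theta\cap\ran(\pi_{\xi,\theta})$ have size less than
$\theta$; if the branch drops, this is Lemma~\ref{count}(a). They form a
continuous chain with union $\theta$. So there is a club $C$ of points $\alpha$
of the branch with $\theta\cap\ran(\pi_{\alpha,\theta})=\alpha$. For
$\alpha\in C$ we have $\crit(\pi_{\alpha,\theta})=\alpha$ and
$\pi_{\alpha,\theta}(\alpha)\geq\theta$. By Fact~\ref{coit}(c), every
$\alpha\in C$ is regular and uncountable in this side's model $\cM_\theta$, and
hence in the other side's too.

$\blacktriangleright$ Suppose that the other side is bounded. Apply
Lemma~\ref{cof} with $\lambda=\omega$, taking that side's $\pi_{0,\theta}$ for
both embeddings. Some $\alpha\in C$ has cofinality $\omega$ in its model
$\cM_\theta$, a contradiction.

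$\blacktriangleright$ Suppose that neither side is bounded, and let $C$ work
for both. We repeat the usual proof that comparisons terminate. For
$\alpha\in C$, the models $\cM^\Tt_\alpha$ and $\cM^\Uu_\alpha$ have the same
power set $P_\alpha$ of $\alpha$. It is the domain of an extender indexed below
$\theta$, so $|P_\alpha|<\theta$. Hence there is a limit point $\alpha$ of $C$
with the following property: for $\xi\in C\cap\alpha$ and $Y,Z\in P_\xi$, if
$\pi^\Tt_{\xi,\theta}(Y)$ and $\pi^\Uu_{\xi,\theta}(Z)$ agree below $\alpha$,
then they agree below $\theta$. Every $X\in P_\alpha$ can be written as
$\pi^\Tt_{\xi,\alpha}(Y)=\pi^\Uu_{\xi,\alpha}(Z)$ for such $\xi,Y,Z$. So
$\pi^\Tt_{\alpha,\theta}(X)$ and $\pi^\Uu_{\alpha,\theta}(X)$ agree below
$\theta$. The first extenders after $\alpha$ on the two branches are therefore
compatible, contrary to Fact~\ref{coit}(d).
\end{proof}

Two more applications of Lemma~\ref{cof} give all that we need to know about
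the iteration maps.

\begin{lemma}\label{fix}
The maps $\pi=\pi^\Tt_{0,a(\theta)}$ and $\sigma=\pi^\Uu_{0,a(\theta)}$ fix
every ordinal below $\kappa$.
\end{lemma}

\begin{proof}
Otherwise let $\eta<\kappa$ be the least ordinal that one of them moves, and
let $\lambda=\eta^+<\kappa$. Both $V$ and $M$ are closed under
$\lambda$-sequences, and both maps are continuous at $\lambda$. So
Lemmas~\ref{bounded} and~\ref{cof} give $\pi(\lambda)=\sigma(\lambda)<\theta$.

Thus $\pi$ and $\sigma$ embed $H=L[E]|\lambda=M|\lambda$ elementarily and
cofinally into the same structure. Both are continuous at ordinals of
cofinality $\omega$, so $\pi(\zeta)=\sigma(\zeta)$ for unboundedly many limit
ordinals $\zeta<\lambda$. Every element of $H$ is definable in $H$ from such a
$\zeta$ and an ordinal below $\eta$, by means of the least surjection from the
largest cardinal $\eta$ onto $H|\zeta$. Hence $\pi$ and $\sigma$ agree on $H$.
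So both have critical point $\eta$, and the first extenders on the two branches
are compatible. This contradicts Fact~\ref{coit}(d).
\end{proof}

\begin{lemma}\label{move}
If $\Omega>\max(|S|,j(\kappa^+))$ is regular, then
$\pi^\Tt_{0,a(\Omega)}(\kappa)\geq j(\kappa)$.
\end{lemma}

\begin{proof}
Let $\pi=\pi^\Tt_{0,a(\Omega)}$ and $\sigma=\pi^\Uu_{0,a(\Omega)}$. By
Lemma~\ref{bounded}, both have seeds at $\Omega$, and $\pi(\kappa^+)$ and
$\sigma(j(\kappa^+))$ are below $\Omega$. Every element of $M$ is $j(f)(s)$
with $\dom(f)=V_\kappa$ and $s\in S$. So if $t$ is a seed for $\sigma$, then
one of the pairs $(\sigma(s),t)$ is a seed for $\sigma\circ j$. For the same
reason $j$ is continuous at $\kappa^+$. As successor cardinals are not
measurable, $\pi$ and $\sigma\circ j$ are continuous there as well.
Lemma~\ref{cof} now gives $\pi(\kappa^+)=\sigma(j(\kappa^+))$. The two target
models have the same cardinals below $\Omega$, so
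$\pi(\kappa)=\sigma(j(\kappa))\geq j(\kappa)$.
\end{proof}

\section{Equivalence}\label{equiv}

We now extract extenders on $E$ from tallness, and then prove Theorem~A.

\begin{definition}
A regular cardinal $\theta>\kappa$ is \emph{good for $\kappa$} unless
$\theta=\gamma^+$ for a singular $\gamma$ whose cofinality is measurable and at
least $\kappa$.
\end{definition}

\begin{lemma}\label{overlap}
Suppose that $\kappa$ is $\theta$-tall and that $\theta$ is good for $\kappa$.
Then for every $\beta<\kappa$ there is $\varepsilon\in(\beta,\theta]$ with
$O(\varepsilon)>\theta$. If $\theta=\kappa^+$, then $O(\kappa)>\kappa^+$.
\end{lemma}

\begin{proof}
Take $j$ from Lemma~\ref{hull} with $j(\kappa)>\theta$, and take $\Omega$ as in
Lemma~\ref{move}. Let $a=a(\theta)$ and $b=a(\Omega)$. Only the tree $\Tt$
matters from now on. Say that an extender on the sequence of a premouse is
\emph{crossing} if its critical point is in $[\kappa,\theta]$ and its index is
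above $\theta$.

\begin{claim}
$\cM_a$ has a crossing extender.
\end{claim}

\begin{proof}
Let $c$ be the largest point of the branch $[0,b]$ with $c\leq a$. Then
$\pi_{0,c}(\kappa)<\theta$, by Lemma~\ref{count} if $c<a$ and by
Lemma~\ref{bounded} if $c=a$. But $\pi_{0,b}(\kappa)>\theta$ by
Lemma~\ref{move}. So there is a first extender $F_\xi$ on this branch after
$c$, and $\crit(F_\xi)<\theta$. Lemma~\ref{fix}, applied at $\Omega$, gives
$\crit(F_\xi)\geq\kappa$. By the choice of $c$ we have $\xi\geq a$, so $F_\xi$
is crossing.

Now let $\xi\geq a$ be least such that $\cM_\xi$ has a crossing extender, and
suppose that $\xi>a$. An extender $F_\zeta$ with $a\leq\zeta<\xi$ is indexed
above $\theta$ and is not crossing. If its critical point is below $\kappa$, it
is applied to all of $L[E]$. Otherwise its critical point is above $\theta$,
and it is applied to an initial segment of a model from stage $a$ or later.
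Looking at the last step of the branch to $\xi$, or at a tail of it if $\xi$ is
a limit, we are left with two cases.

$\blacktriangleright$ For some $\zeta$ with $a\leq\zeta<\xi$, an initial
segment of $\cM_\zeta$ embeds into $\cM_\xi$ by a $\Sigma_1$-elementary map
that is the identity on $\theta+1$. Having a crossing extender is $\Sigma_1$ in
$\kappa$ and $\theta$, so $\cM_\zeta$ has one.

$\blacktriangleright$ $\xi=\zeta+1$ and $\cM_\xi=\Ult(L[E],F_\zeta)$.
Lemma~\ref{IS} holds in $\cM_\xi$ by elementarity, so $\cM_\xi$ has a crossing
extender indexed below $\theta^{+\cM_\xi}\leq\nu_\zeta$. That extender is also
on the sequence of $\cM_\zeta$.

Both cases contradict the minimality of $\xi$.
\end{proof}

Let $\pi=\pi_{0,a}$. By Lemma~\ref{fix}, $\pi$ is the identity on $\kappa$. We
check that $\pi(\theta)=\theta$. If $\theta=\gamma^+$, then goodness and
Lemma~\ref{bounded} give $\pi(\gamma)<\theta$, so
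$\pi(\theta)=\pi(\gamma)^{+\cM_a}\leq\theta$. If $\theta$ is a limit cardinal,
the same lemma gives $\pi[\theta]\subseteq\theta$, and $\pi$ is continuous at
$\theta$ because all critical points on the branch are smaller. By the claim,
$\cM_a$ satisfies
\[
\exists\varepsilon\in(\beta,\theta]\ \ O(\varepsilon)>\theta.
\]
Since $\pi$ fixes $\beta$ and $\theta$, so does $L[E]$.

Finally, let $\theta=\kappa^+$. A first extender on $[0,a]$ would be total on
$L[E]$ with critical point at least $\kappa$, so its index would exceed
$\theta$. Hence there is none, and $\cM_a=L[E]$. The critical point of a
crossing extender on $E$ is a limit cardinal in $[\kappa,\kappa^+]$, so it is
$\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
By Remark~\ref{oO}(a), ``(i) or (ii)'' is equivalent to
\begin{equation}\label{star}
O(\kappa)>\kappa^+\quad\text{and}\quad
\forall\beta<\kappa\ \exists\nu\in(\beta,\kappa]\ \ O(\nu)>\mu.
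\end{equation}

($\Leftarrow$) First, any $\nu<\mu$ with $O(\nu)>\mu$ is $\mu$-tall. To see
this, let $i:V\to N$ be the ultrapower by an extender on $E$ with critical
point $\nu$ and index above $\mu$. Then $i(\nu)>\mu$ by \eqref{small}, and
$H_\mu\subseteq N$. As $\mu$ is regular, ${}^{\nu}(\mu+1)\subseteq N$, and
Lemma~\ref{hull} applies.

Now assume \eqref{star}. Then $\kappa$ is measurable. Let $k:V\to N$ be the
ultrapower by a normal measure on $\kappa$. In $N$ there is
$\nu\in(\kappa,k(\kappa)]$ with $O(\nu)>k(\mu)$. By the previous paragraph,
applied in $N$, some $i:N\to N'$ witnesses there that $\nu$ is $k(\mu)$-tall.
Then $i\circ k$ has critical point $\kappa$, and
$i(k(\kappa))\geq i(\nu)>\mu$. Also $N'$ is closed under $\kappa$-sequences in
$N$, and hence in $V$. So $\kappa$ is $\mu$-tall.

($\Rightarrow$) Let $\kappa$ be $\mu$-tall. Every measurable cardinal
$\varepsilon$ is $\varepsilon^+$-tall, so $O(\varepsilon)>\varepsilon^+$ by
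Lemma~\ref{overlap}. In particular $O(\kappa)>\kappa^+$. By Lemma~\ref{IS} and
Remark~\ref{oO}(b), every measurable $\varepsilon$ also carries a total measure
on $E$ indexed below $\varepsilon^{++}$. The stability of $L[E]|\mu$ therefore
implies that $\mu$ is good for $\kappa$.

Suppose that the second half of \eqref{star} fails at $\beta<\kappa$. Let
$\theta\leq\mu$ be the \emph{least} cardinal good for $\kappa$ such that
\begin{equation}\label{least}
O(\nu)\leq\theta\quad\text{for all }\nu\in(\beta,\kappa].
\end{equation}
As $\kappa$ is $\theta$-tall, Lemma~\ref{overlap} gives an extender $F$ on $E$
with index above $\theta$ and critical point $\varepsilon\in(\beta,\theta]$.
Then $\varepsilon$ is a limit cardinal, and $\varepsilon>\kappa$ by
\eqref{least}.

Let $\gamma\in[\kappa,\varepsilon)$ be a cardinal. Then $\gamma^{++}<\theta$ is
good for $\kappa$, so $O(\nu)>\gamma^{++}$ for some $\nu\in(\beta,\kappa]$. By
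Lemma~\ref{IS}, this $\nu$ is the critical point of an extender indexed between
$\gamma$ and $\gamma^+$. Thus the extenders with critical point in
$(\beta,\kappa]$ have unbounded indices in $L[E]|\varepsilon$. Since
$L[E]|\varepsilon\prec L[E]|\lambda(F)$, their indices are also unbounded in
$\lambda(F)$. But $\lambda(F)>\theta$ by \eqref{small}, and this contradicts
\eqref{least}.
\end{proof}

\begin{proof}[Proof of Corollary~A]
Strong cardinals and their measurable limits are tall in ZFC \cite{Ha}.
Conversely, let $\kappa$ be tall. Choose a double successor cardinal
$\mu>\kappa$ above $o(\nu)$ for every $\nu\leq\kappa$ for which $o(\nu)$ is an
ordinal. The largest cardinal of $L[E]|\mu$ is a successor, so Theorem~A
applies. Any $\nu\leq\kappa$ with $o(\nu)>\mu$ is the critical point of
extenders with arbitrarily large indices, and is therefore strong. So (i) makes
$\kappa$ strong, and (ii) makes it a measurable limit of strong cardinals.
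\end{proof}

\end{document}
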